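\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\pu}{\bullet}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Un}{U}
\DeclareMathOperator{\Sym}{Sym}
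\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cone}{Cone}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{qu}[thm]{Question}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Stable cohomology of Baily--Borel compactifications]{Stable cohomology of Baily--Borel compactifications at arbitrary level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the rational cohomology ring of the Baily--Borel compactification of a connected Shimura variety of simple PEL type in all degrees below the $\QQ$-rank. It is a polynomial algebra which depends only on the endomorphism algebra, and not on the level, the polarization or the dimension. This extends the theorem of Charney and Lee from $\Sp_{2g}(\ZZ)$ to all congruence subgroups of the symplectic, unitary and quaternionic groups of hermitian type. We also determine the Hodge numbers in this range, and show that for Siegel modular varieties the range is optimal in every genus.
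\end{abstract}
\maketitle

\section{Introduction}

The low degree cohomology of a locally symmetric variety $X=\Gamma\backslash D$ hardly depends on $X$. By the work of Borel \cite{Bo1,Bo2}, in a range of degrees that grows with the rank it is a polynomial algebra on Chern classes of Hodge bundles. This holds for all the classical series of groups, over all totally real fields, and for every choice of the arithmetic group $\Gamma$.

One would like to have such a theorem for the canonical projective model of $X$, its Baily--Borel compactification $X^*$. The intersection cohomology of $X^*$ is described by Zucker's conjecture \cite{Lo1,SS}, but the ordinary cohomology is sensitive to the singularities along the boundary. The known case is that of the moduli space $\calA_g$ of principally polarized abelian varieties.

\begin{thm}[Charney--Lee \cite{CL1}]\label{thm:CL}
In degrees $k<g$, the ring $H^\pu(\calA_g^*,\QQ)$ is polynomial, with one generator in degree $2$ and two generators in each of the degrees $6,10,14,\ldots$
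\end{thm}

Chen and Looijenga \cite{ChL1} gave a second proof and found the Hodge types of the generators. Both proofs concern the full group $\Sp_{2g}(\ZZ)$, for which the boundary of $\calA_g^*$ is a single copy of $\calA_{g-1}^*$. When a level structure is added, the number of boundary strata is unbounded and the boundary contains modular curves of arbitrarily large genus. It is then not even clear that a given Betti number stays bounded. For general $X$, Goresky and Pardon \cite{GP} lifted the Chern classes of automorphic bundles to $X^*$, which bounds the cohomology from below. To our knowledge, the problem of finding the counterpart of Borel's theorem for $X^*$ has remained open, already for the level covers of $\calA_g$. We solve it here.

Let $\Delta$ be a finite-dimensional division algebra over $\QQ$ with a positive involution $*$. Let $F$ be the totally real field of central elements fixed by $*$, and put $d=[F:\QQ]$. Let $V$ be a finite-dimensional $\Delta$-vector space with a non-degenerate alternating form $\psi:V\times V\to\QQ$ such that $\psi(\delta u,u')=\psi(u,\delta^*u')$, and let $G$ be the group of $\Delta$-linear isometries of $V$. The $\QQ$-rank of $G$ is the \emph{Witt index} $r$, the largest dimension of a $\Delta$-subspace on which $\psi$ vanishes. The symmetric domain of $G$ is
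$$
D=\{J\in G(\RR): J^2=-1,\ \psi(u,Ju)>0\text{ for }u\ne0\}.
$$
For a congruence subgroup $\Gamma\subset G(\QQ)$, the quotient $X=\Gamma\backslash D$ is a moduli space of polarized abelian varieties with multiplication by $\Delta$ and level structure. For each real place $v$ of $F$ we fix a simple $\Delta\otimes_\QQ\CC$-module lying over $v$, and denote by $\EE_v$ its multiplicity bundle in the Hodge bundle. We also fix one place $v_0$, and set
$$
\MM=\begin{cases}\{1,3,5,\ldots\}&\text{if $*$ is trivial on the centre of $\Delta$,}\\
\{1,2,3,\ldots\}&\text{otherwise.}\end{cases}
$$

\begin{thm}[Main theorem]\label{thm:main}
Let $\Gamma\subset G(\QQ)$ be any congruence subgroup. In degrees $k<r$, the ring $H^\pu(X^*,\QQ)$ is the polynomial algebra on classes
$$
a_{v,m}\quad\text{and}\quad y_{v,m}\qquad\text{of degree }2m,
$$
where $v$ runs through the real places of $F$, $m$ runs through $\MM$, and $y_{v_0,1}$ is omitted. On $X$, the class $a_{v,m}$ restricts to $\ch_m(\EE_v)$ and $y_{v,m}$ restricts to zero. In particular, $H^k(X^*,\QQ)=0$ for odd $k<r$.
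\end{thm}

For $\Gamma=\Sp_{2g}(\ZZ)$ we recover Theorem \ref{thm:CL}, with the same range. Up to isogeny, every $\QQ$-simple group of hermitian type and of $\QQ$-rank at least $4$ is the derived group of such a $G$. The groups of type $\SO(2,n)$, $E_6$ and $E_7$, which we do not treat, have $\QQ$-rank at most $3$.

The cohomology is stable with respect to the natural maps. Let $V'=V\oplus V''$ be an orthogonal sum, choose a point $J''$ in the domain of $V''$, and let $\Gamma'\supset\Gamma$ be a congruence subgroup of the isometry group of $V'$. Then $J\mapsto J\oplus J''$ induces a morphism $f:X^*\to X'^*$, see \cite{Sat,KK}. The case $V''=0$ is a change of level.

\begin{thm}\label{thm:maps}
The map $f^*:H^k(X'^*,\QQ)\to H^k(X^*,\QQ)$ is an isomorphism for $k<r$.
\end{thm}

The two families of generators are distinguished by their weights.

\begin{thm}\label{thm:hodge}
The classes $y_{v,m}$ can be chosen in $W_0H^\pu(X^*,\QQ)$. For $k<r$ the Hodge numbers $h^{p,q}$ of $H^k(X^*,\QQ)$ vanish if $p\ne q$, and
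$$
\sum_{k,p}h^{p,p}\big(H^k(X^*)\big)\,u^pt^k\equiv
(1-t^2)\prod_{m\in\MM}\frac1{(1-u^mt^{2m})^d(1-t^{2m})^d}\pmod{t^r}.
$$
\end{thm}

For example, the first even Betti numbers in the stable range are as follows.
$$
\begin{array}{|l|rrrrrrr|}
\hline
k&0&2&4&6&8&10&12\\
\hline
\Delta=\QQ&1&1&1&3&3&5&8\\
\Delta\text{ real quadratic}&1&3&6&14&27&49&90\\
\Delta\text{ imaginary quadratic}&1&1&3&5&10&16&29\\
\hline
\end{array}
$$

The bound $k<r$ cannot be improved in general. Let $\calA_g(N)$ be the quotient of the Siegel space by the principal congruence subgroup of level $N$, so that $r=g$.

\begin{thm}\label{thm:sharp}
For every $g\ge1$, the dimension of $H^g(\calA_g(N)^*,\QQ)$ tends to infinity as $N$ runs through the primes.
\end{thm}

\begin{rem}
By \cite{Bo1}, the number of classes $y_{v,m}$ of degree $2m$ is the rank of $K_{2m-1}$ of an order in $\Delta$. This is the answer predicted by the fibration in hermitian $K$-theory that Charney and Lee study in \cite{CL1,CL2}. We do not compute the extension classes of the mixed Hodge structure. For $\calA_g^*$ they were determined by Looijenga \cite{Lo2}; see also \cite{Na} for an automorphic approach.
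\end{rem}

\section{Method of proof}\label{sec:method}

We first recall the stratification of $X^*$ from \cite{BB}. A $\Delta$-subspace $I\subset V$ on which $\psi$ vanishes is called isotropic, and $i=\dim_\Delta I$ is its \emph{rank}. The space $V_I=I^\perp/I$ is of the same kind as $V$ and has Witt index $r-i$. Let $D_I$ be its symmetric domain. Then
$$
X^*=\Gamma\backslash D^*,\qquad D^*=\bigsqcup_I D_I,
$$
where $D^*$ carries the Satake topology, $D_0=D$, and $D_I$ lies in the closure of $D_{I'}$ exactly when $I'\subset I$. We call the image $X_I$ of $D_I$ a \emph{stratum of rank $i$}.

Following Chen and Looijenga \cite{ChL1}, we recover the cohomology of $X^*$ from that of $X$ by means of the inclusion $j:X\to X^*$. We also take from their work the use of Borel's theorem for the stalks of $Rj_*\RR$ and of the Borel--Serre theorem for the strata. At arbitrary level, the problem is to control the strata of small rank, where the stalks are unstable. We do this by letting two estimates compensate each other:
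\begin{itemize}
\item on a stratum of rank $i$, the stalk of $R^qj_*\RR$ is stable for $q\le i-2$;
\item on the same stratum, compactly supported cohomology with any local coefficients vanishes in degrees $p<r-i$.
\end{itemize}
Thus no stratum contributes an error in total degree below $r-1$, and we never need to know how many strata there are or how they meet.

Section \ref{sec:review} contains the versions of Borel's theorem that we need. The two estimates are proved in Sections \ref{sec:gysin} and \ref{sec:stalks}. In Section \ref{sec:koszul} we use them to approximate $Rj_*\RR$ by a Koszul complex on all of $X^*$. In Section \ref{sec:stable} we construct the generators and prove Theorems \ref{thm:main} and \ref{thm:maps}. The last two sections contain the proofs of Theorems \ref{thm:hodge} and \ref{thm:sharp}.

Cohomology has real coefficients unless we say otherwise. All four theorems are clear for $r\le1$, so we assume $r\ge2$. We call a congruence subgroup \emph{small} if it preserves a lattice $L\subset V$ and acts trivially on $L/NL$ for some $N\ge3$. Small groups are neat, and every congruence subgroup has a small normal subgroup of finite index. \emph{We assume that $\Gamma$ is small}, except in the proofs of Theorems \ref{thm:main} and \ref{thm:maps}.

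\section{Review of stable cohomology of arithmetic groups}\label{sec:review}

Let $e^2$ be the dimension of $\Delta$ over its centre, and put $\Delta_v=\Delta\otimes_{F,v}\RR$. We have $G(\RR)=\prod_vG_v$, and Albert's classification leaves four cases.
$$
\begin{array}{|c|c|l|l|}
\hline
\text{type}&\Delta_v&G_v&\text{compact dual}\\
\hline
\text{I}&\RR&\Sp_{2n}(\RR),\ n=r&\Sp(n)/\Un(n)\\
\text{II}&M_2(\RR)&\Sp_{2n}(\RR),\ n\ge2r&\Sp(n)/\Un(n)\\
\text{III}&\HH&\SO^*(2n),\ n\ge2r&\SO(2n)/\Un(n)\\
\text{IV}&M_e(\CC)&\Un(p,q),\ p,q\ge r&\Un(p+q)/(\Un(p)\times\Un(q))\\
\hline
\end{array}
$$
Every $G_v$ has real rank at least $r$. We write $K_\infty$ for a maximal compact subgroup of whichever real group is under discussion.

\begin{thm}[{\cite[Chapter V, \S3]{BW}, \cite{Zu}}]\label{thm:BW}
Let $H$ be a connected simple real Lie group with finite centre, $\pi$ a non-trivial irreducible unitary representation, and $E$ a finite-dimensional representation. Then $H^k(\fh,K_\infty;\pi\otimes E)=0$ for $k$ less than the real rank of $H$.
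\end{thm}

The following form of Borel's theorem is well known.

\begin{prop}\label{prop:open}
The homomorphism from the polynomial algebra on the symbols $\ch_m(\EE_v)$, $m\in\MM$, to $H^\pu(X)$ is bijective in degrees less than $r$ and injective in degree $r$.
\end{prop}
\begin{proof}
Passing from $V$ to $V_I$ with $I\ne0$ lowers the complex dimension of each factor of $D$ by at least $n$ in types I and II, by at least $2n-3$ in type III, and by at least $p+q-1$ in type IV. So $X^*\setminus X$ has codimension at least $r$. Hence $IH^k(X^*)\to H^k(X)$ is bijective for $k<r$ and injective for $k=r$.

Being neat, $\Gamma$ is a lattice in the derived group $G^{\mathrm{der}}(\RR)$. By \cite{Lo1,SS} and \cite{BC}, the group $IH^\pu(X^*,\CC)$ is the relative Lie algebra cohomology of the discrete part of $L^2(\Gamma\backslash G^{\mathrm{der}}(\RR))$. The constant functions contribute the cohomology of the compact dual, as a direct summand. By Theorem \ref{thm:BW} and the K\"unneth formula, nothing else contributes in degrees less than $r$. In degrees at most $2r$, the cohomology of each compact dual in the table is freely generated by the Chern characters $\ch_m$, $m\in\MM$, of the tautological bundle. Up to sign, these correspond to the classes $\ch_m(\EE_v)$.
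\end{proof}

For linear groups we need twisted coefficients, with a range that does not depend on them. Results of this kind, including the case $\Delta=\QQ$ of the next proposition, are due to Li and Sun \cite{LS}. Like them we use Franke's theorem, and we include the proof in order to have the exact range for every $\Delta$.

\begin{prop}\label{prop:linear}
Let $i\ge2$, let $H=\SL_i(\Delta)$ be viewed as a group over $\QQ$, let $\Gamma_1\subset H(\QQ)$ be a congruence subgroup, and let $E$ be an algebraic representation of $H_\CC$. Then the map
$$
H^k(\fh,K_\infty;E)\to H^k(\Gamma_1,E)
$$
is bijective for $k\le i-2$ and injective for $k=i-1$. In particular, if $E$ has no invariants, then $H^k(\Gamma_1,E)=0$ for $k\le i-2$.
\end{prop}
\begin{proof}
We may assume that $E$ is irreducible, with highest weight $\mu$. If $E$ is non-trivial, the source vanishes in all degrees by Wigner's lemma. By strong approximation, $\Gamma_1\backslash H(\RR)$ is an adelic quotient. Let $\mathsf A$ be the space of automorphic forms on it whose generalized infinitesimal character is that of $E^\vee$, and let $\mathsf A_2$ be the submodule of square integrable forms. Franke \cite[Theorems 14 and 18]{Fr} proved that
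$$
H^\pu(\Gamma_1,E)=H^\pu(\fh,K_\infty;\mathsf A\otimes E),
$$
and that $\mathsf A/\mathsf A_2$ has a finite filtration whose quotients are sums of direct summands of normalized induced modules
$$
\Ind_{P(\RR)}^{H(\RR)}\big(\pi\otimes e^\lambda\otimes\Sym^\pu\fa_P^*\big).
$$
Here $P$ is a proper rational parabolic subgroup, $\fa_P$ is the Lie algebra of the $\QQ$-split centre of its Levi factor $L_P$, the representation $\pi$ of $L_P(\RR)$ is irreducible, unitary and trivial on $\exp\fa_P$, and $\operatorname{Re}\lambda$ lies in the closed positive chamber.

Modulo the constants, $\mathsf A_2$ is a sum of non-trivial irreducible unitary modules. These do not contribute in degrees less than $i-1$, by Theorem \ref{thm:BW}. The factor $\Sym^\pu\fa_P^*$ has an exhaustive increasing filtration with trivial quotients. So it suffices to show that
$$
H^k\big(\fh,K_\infty;\Ind(\pi\otimes e^\lambda)\otimes E\big)\ne0\quad\Longrightarrow\quad k\ge i-1.
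$$
If this group is non-zero, then by Shapiro's lemma and Kostant's theorem, as in \cite[Chapter III, \S3]{BW}, there is a Kostant representative $w$ with
\begin{equation}\label{eq:kostant}
w(\mu+\rho)|_{\fa_P}=-\lambda,\qquad
H^{k-\ell(w)}\big(\fl_P,K_\infty;\pi\otimes e^{\lambda+\rho_P}\otimes E_w\big)\ne0,
\end{equation}
where $E_w$ has highest weight $w(\mu+\rho)-\rho$. The non-vanishing persists if we pass to the identity component of $L_P(\RR)$ and to a suitable irreducible summand of $\pi$. We do so in order to apply the K\"unneth formula.

Let $n_1,\ldots,n_s$ be the block sizes of $P$, so that $s\ge2$ and $\sum n_t=i$. We have $H_\CC=\prod_\tau\SL_{ie}(\CC)$, where $\tau$ runs through the complex embeddings of the centre of $\Delta$. For each $\tau$, the weight $w(\mu+\rho)$ is a sequence of distinct numbers with integral differences. It is divided into $s$ blocks of sizes $n_te$, and it decreases within each block. The length $\ell(w)$ is the number of pairs of entries that stand in increasing order, summed over all $\tau$.

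Call the block $t$ \emph{trivial} if $n_t\ge2$ and $\SL_{n_t}(\Delta\otimes\RR)$ acts trivially on $\pi$. Put $m_t=n_t$ for trivial blocks and $m_t=1$ for the others. By \eqref{eq:kostant} and Theorem \ref{thm:BW},
\begin{equation}\label{eq:degree}
k\ge\ell(w)+\sum_t(n_t-m_t).
\end{equation}
For a trivial block, Wigner's lemma shows that $\SL_{n_t}(\Delta)$ also acts trivially on $E_w$. So, for each $\tau$, successive entries of a trivial block differ by $1$, and no entry of another block lies between two of them.

Let $t<t'$. Since $\operatorname{Re}\lambda$ is dominant, the first condition in \eqref{eq:kostant} shows that the sum over $\tau$ of the mean of block $t$ is at most the same sum for block $t'$. Hence, for some $\tau$, an entry of block $t$ is smaller than an entry of block $t'$. If either block is trivial, its entry in this pair can be replaced by any other of its entries. These two blocks therefore give at least $m_tm_{t'}$ increasing pairs. Consequently
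$$
\ell(w)\ge m_1(m_2+\dots+m_s)\ge m_1+\dots+m_s-1,
$$
and \eqref{eq:degree} yields $k\ge i-1$.
\end{proof}

\section{Gysin exact sequence and the cohomology of sheaves on $X^*$}\label{sec:gysin}

We call a sheaf of real vector spaces on $X^*$ \emph{constructible} if it is locally constant of finite rank on each stratum. Such sheaves are closed under kernels, cokernels and extensions.

\begin{lm}\label{lm:vanish}
Let $\calF$ be a constructible sheaf whose stalks vanish on all strata of rank greater than $m$. Then $H^p(X^*,\calF)=0$ for $p<r-m$.
\end{lm}
\begin{proof}
A stratum $X_I$ of rank $i$ is the quotient of $D_I$ by a torsion-free arithmetic subgroup of the isometry group of $V_I$. That group has $\QQ$-rank $r-i$. By \cite[\S11.4]{BS}, the fundamental group of the aspherical oriented manifold $X_I$ has cohomological dimension $\dim_\RR X_I-(r-i)$. Poincar\'e duality gives
$$
H^p_c(X_I,\calF)=H_{\dim_\RR X_I-p}(X_I,\calF)=0\qquad\text{for }p<r-i.
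$$
So $H^p_c(X_I,\calF)=0$ for $p<r-m$ on every stratum. Since $X^*$ is compact, the claim follows by adding the strata in order of increasing rank and applying the Gysin sequence for cohomology with compact support.
\end{proof}

The sheaves to which we apply this are built from $\calR^q=R^qj_*\RR$. We recall their standard description, see \cite{BB,ChL2,BuW}. As $\Gamma$ is neat, the stabilizer of any point of $D_I$ is
$$
\Gamma_I=\{\gamma\in\Gamma:\gamma I=I\text{ and $\gamma$ acts trivially on }V_I\}.
$$
If $I'\subset I$, then $\Gamma_{I'}\subset\Gamma_I$, and $\Gamma_{I'}$ acts trivially on $I/I'$. A point of $D_I$ has a basis of $\Gamma_I$-invariant open neighbourhoods $\widetilde U\subset D^*$ with three properties: $\Gamma_I\backslash\widetilde U$ is open in $X^*$, the set $\widetilde U$ meets only those $D_{I'}$ with $I'\subset I$, and $\widetilde U\cap D$ is contractible.

The sheaf $\calR^q$ is constructible, with stalk $H^q(\Gamma_I)$ along $X_I$. The monodromy along $X_I$ is induced by the conjugation action of the stabilizer of $I$ in $\Gamma$. A class in $H^q(\Gamma_I)$ defines a section over $\Gamma_I\backslash\widetilde U$, whose germ at the image of a point of $\widetilde U\cap D_{I'}$ is the restriction of the class to $\Gamma_{I'}$. In particular, $\calR^0=\RR$.

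\section{Stable cohomology of the stabilizers}\label{sec:stalks}

For $m\in\MM$, let $x_{v,m}\in H_{\mathrm{ct}}^{2m-1}(\GL_n(\Delta_v))$ be Borel's class in continuous cohomology \cite{Bo1}. Up to a constant depending only on $m$, it is given by the invariant form $\tr\big((h^{-1}\dd h)^{2m-1}\big)$ on the space of positive definite hermitian matrices. These classes are compatible with the block inclusions of general linear groups, and $x_{v,1}$ is a non-zero multiple of $\log|\Nrd|_v$.

In degrees less than $n$, the continuous cohomology of $\SL_n(\Delta_v)$ is the exterior algebra on the $x_{v,m}$ with $m>1$. Indeed, it is the cohomology of $\SU(n')/\SO(n')$, $\SU(2n')/\Sp(n')$ or $\SU(n')$ for some $n'\ge n$.

Let $\Lambda$ be the exterior algebra over $\RR$ on the symbols $x_{v,m}$ with $m\in\MM$ and $(v,m)\ne(v_0,1)$. The action of $\Gamma_I$ on $I$ gives a homomorphism $\varphi_I:\Lambda\to H^\pu(\Gamma_I)$.

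\begin{thm}\label{thm:stalks}
The maps $\varphi_I$ are the stalks of a homomorphism $\varphi:\Lambda\to\calR^\pu$ of sheaves of algebras on $X^*$, where $\Lambda$ is viewed as a constant sheaf. On a stratum of rank $i$, the map $\varphi$ is bijective in degrees $q\le i-2$ and injective in degree $i-1$.
\end{thm}
\begin{proof}
For the first claim we must show that $\varphi_I(x)$ restricts to $\varphi_{I'}(x)$ whenever $I'\subset I$. This is clear if $I'=0$. In general, $\Gamma_{I'}$ acts on $I_\RR$ through the group
$$
\GL_\Delta(I'_\RR)\ltimes\Hom_\Delta(I_\RR/I'_\RR,I'_\RR).
$$
The positive scalars are central in the first factor, and they have no invariants in the positive degree continuous cohomology of the second. So every continuous class of this group is pulled back from its restriction to $\GL_\Delta(I'_\RR)$. The claim now follows from the compatibility with block inclusions.

For the second claim we may assume $i\ge2$. There are exact sequences
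$$
1\to\Gamma_U\to\Gamma_I\to\Gamma_\ell\to1,\qquad
1\to\Gamma_1\to\Gamma_\ell\xrightarrow{\ \Nrd\ }T\to1.
$$
Here $\Gamma_\ell$ is the image of $\Gamma_I$ in $\GL_\Delta(I)$, and $\Gamma_U$ is a lattice in the unipotent radical of the stabilizer of $I$. We write $\fu$ for the Lie algebra of this radical. The choice of an isotropic subspace dual to $I$ embeds $\GL_\Delta(I)$ in $G$, and $\Gamma_\ell$ contains $\Gamma\cap\GL_\Delta(I)$. As $\Gamma_\ell$ also preserves a lattice, $\Gamma_1$ is a congruence subgroup of $\SL_\Delta(I)$, and $T$ has finite index in the unit group of the centre of $\Delta$. By Dirichlet's theorem, $H^\pu(T)$ is the exterior algebra on the $x_{v,1}$ with $v\ne v_0$.

By Proposition \ref{prop:linear}, the exterior algebra on the $x_{v,m}$ with $m>1$ maps to $H^\pu(\Gamma_1)$ bijectively in degrees at most $i-2$ and injectively in degree $i-1$. All these classes extend to $\Gamma_\ell$. So in the Hochschild--Serre spectral sequence of the second extension, all differentials leaving total degree at most $i-2$ vanish. It follows that $\Lambda\to H^\pu(\Gamma_\ell)$ is bijective in degrees at most $i-2$ and injective in degree $i-1$.

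By the theorem of van Est and Nomizu, $H^b(\Gamma_U)=H^b(\fu)$. Lemma \ref{lm:noinv} below and Proposition \ref{prop:linear} give $H^c(\Gamma_1,H^b(\fu))=0$ for $1\le b\le i-1$ and $c\le i-2$. The same vanishing then holds for $\Gamma_\ell$ in place of $\Gamma_1$. The spectral sequence of the first extension shows that $H^q(\Gamma_\ell)\to H^q(\Gamma_I)$ is bijective for $q\le i-1$.
\end{proof}

\begin{lm}\label{lm:noinv}
For $1\le b\le i-1$, the group $\SL_\Delta(I)$ has no invariants in $\bigwedge^b\fu$, and hence none in $H^b(\fu)$.
\end{lm}
\begin{proof}
Write $\GL_\Delta(I)_\CC=\prod_\tau\GL(I_\tau)$, with $\dim I_\tau=ie$. As a representation of this group, $\fu_\CC$ is the sum of two parts. The first is $\Hom_\Delta(V_I,I)_\CC$, a sum of copies of the $I_\tau$. The second is $\bigoplus\Sym^2I_\tau$ in types I and II, $\bigoplus\bigwedge^2I_\tau$ in type III, and $\bigoplus I_\tau\otimes I_{\bar\tau}$ in type IV.

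So an irreducible constituent of $\fu_\CC^{\otimes b}$ is given by one Young diagram for each $\tau$, and at least one of these is non-empty. By Pieri's rule, each diagram has at most $b$ rows, or at most $2b$ rows in type III, where $e=2$. In either case it has fewer than $\dim I_\tau$ rows. The constituent is therefore non-trivial on some $\SL(I_\tau)$.
\end{proof}

\section{Koszul complexes and the cohomology of $X^*$}\label{sec:koszul}

For a space $U$, let $\Omega(U)$ be the commutative differential graded algebra of real polynomial forms on the singular simplices of $U$, see \cite[\S10]{FHT}. We consider the two presheaves $U\mapsto\Omega(U)$ and $U\mapsto\Omega(U\cap X)$ on the triangulable space $X^*$. Their sheafifications represent $\RR$ and $Rj_*\RR$, and their values on $X^*$ compute the hypercohomology of these complexes. The latter property passes to shifts and cones. So every presheaf of complexes $\calC$ built from these two by finitely many shifts and cones has a spectral sequence
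\begin{equation}\label{eq:hyper}
E_2^{p,q}=H^p(X^*,\calH^q(\calC))\Longrightarrow H^{p+q}(\calC(X^*)).
\end{equation}

Let $q\ge1$. A class $\eta\in H^{q+1}(X^*,X)$ is represented by a pair $(y,z)$, with $y\in\Omega^{q+1}(X^*)$ closed, $z\in\Omega^q(X)$, and $\dd z=y|_X$. On a contractible open set $U$ we can write $y=\dd u$, and the class of $z-u$ in $H^q(U\cap X)$ does not depend on $u$. These classes define a section $\sigma(\eta)\in H^0(X^*,\calR^q)$. We say that $\eta$ has \emph{symbol} $x\in\Lambda^q$ if $\sigma(\eta)=\varphi(x)$.

\begin{df}\label{df:system}
An \emph{$n$-system} on $X^*$ consists of the following.
\begin{itemize}
\item[(a)] Finitely many classes $\eta_\alpha=[y_\alpha,z_\alpha]\in H^\pu(X^*,X)$ with symbols $x_\alpha$. We require the $x_\alpha$ to be linearly independent in the space of indecomposables of $\Lambda$, and to span it in degrees at most $n$.
\item[(b)] Classes $a_{v,m}\in H^{2m}(X^*)$ restricting to $\ch_m(\EE_v)$, for a finite set of pairs $(v,m)$ with $m\in\MM$ that includes all those with $2m\le n+1$.
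\end{itemize}
\end{df}

An $n$-system is also an $n'$-system for $n'\le n$. The $x_\alpha$ have odd degree and freely generate an exterior subalgebra $\Lambda_0\subset\Lambda$, which equals $\Lambda$ in degrees at most $n$. To the data in (a) we attach the Koszul complex
$$
\calK(U)=\Omega(U)\otimes\textstyle\bigwedge(\xi_\alpha),\qquad\deg\xi_\alpha=\deg x_\alpha,\qquad\dd\xi_\alpha=y_\alpha|_U.
$$
It maps to $\Omega(U\cap X)$ by restriction of forms and by $\xi_\alpha\mapsto z_\alpha$. Let $\calC(U)$ be the cone of this map, and put $K=\calK(X^*)$ and $C=\calC(X^*)$.

\begin{lm}\label{lm:cone}
Given data as in Definition \ref{df:system}(a), there is an exact sequence of sheaves
\begin{equation}\label{eq:sheaves}
\Lambda_0^q\xrightarrow{\ \varphi\ }\calR^q\to\calH^q(\calC)\to\Lambda_0^{q+1}\xrightarrow{\ \varphi\ }\calR^{q+1}.
\end{equation}
Moreover, $H^p(X^*,\calH^q(\calC))=0$ if $q\le n$ and $p+q\le r-2$. In particular, $H^k(C)=0$ for $k\le\min(n,r-2)$.
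\end{lm}
\begin{proof}
On a contractible open set $U$ write $y_\alpha=\dd u_\alpha$. The elements $\xi_\alpha-u_\alpha$ are closed and freely generate $\calK(U)$ over $\Omega(U)$. So $H^\pu(\calK(U))$ is the exterior algebra on their classes. These classes do not depend on the $u_\alpha$, and they map to $\varphi(x_\alpha)$. This identifies $\calH^\pu(\calK)$ with the constant sheaf $\Lambda_0$, and proves \eqref{eq:sheaves}.

By Theorem \ref{thm:stalks}, for $q\le n$ the constructible sheaf $\calH^q(\calC)$ vanishes on all strata of rank at least $q+2$. By Lemma \ref{lm:vanish}, it has no cohomology in degrees $p<r-q-1$. The last statement follows from \eqref{eq:hyper}.
\end{proof}

\begin{prop}\label{prop:compare}
Suppose that $X^*$ has an $n$-system with $0\le n\le r-2$. Let $S$ be the polynomial algebra on generators $a_{v,m}$ and $y_\alpha$ corresponding to its members.
\begin{itemize}
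\item[(i)] The map $S\to H^\pu(X^*)$ is bijective in degrees at most $n+1$ and injective in degree $n+2$.
\item[(ii)] If $n$ is even, then $H^{n+2}(X^*)\to H^{n+2}(K)$ is surjective.
\end{itemize}
\end{prop}
\begin{proof}
Choosing cocycles for the $a_{v,m}$ gives a map $S\to\Omega(X^*)$ of differential graded algebras. It extends to a map $\widetilde S\to K$, where $\widetilde S=S\otimes\bigwedge(\xi_\alpha)$ with $\dd\xi_\alpha=y_\alpha$. The cohomology of $\widetilde S$ is $S/(y_\alpha)$, the polynomial algebra on the $a_{v,m}$. Put
\begin{gather*}
Q=\Cone(S\to\Omega(X^*)),\qquad\widetilde Q=\Cone(\widetilde S\to K),\\
M=\Cone(\widetilde S\to\Omega(X)).
\end{gather*}
The composition $\widetilde S\to K\to\Omega(X)$ gives an exact sequence
\begin{equation}\label{eq:triangle}
H^{k-1}(M)\to H^{k-1}(C)\to H^k(\widetilde Q)\to H^k(M).
\end{equation}
Since $n+2\le r$, Proposition \ref{prop:open} shows that $H^k(M)=0$ for $k\le n+1$. Together with Lemma \ref{lm:cone}, this gives $H^k(\widetilde Q)=0$ for $k\le n+1$.

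Now $Q$ is a subcomplex of $\widetilde Q$. If we filter $\widetilde Q/Q$ by the number of factors $\xi_\alpha$, the quotients are sums of shifts $Q[-m]$ with $m\ge1$. Suppose that $Q$ has no cohomology in degrees less than $k$. Then $\widetilde Q/Q$ has none in degrees at most $k$, and so $H^k(Q)\cong H^k(\widetilde Q)$. Induction on $k$ now yields
\begin{equation}\label{eq:Q}
H^k(Q)=0\ \text{ for }k\le n+1,\qquad H^{n+2}(Q)\cong H^{n+2}(\widetilde Q).
\end{equation}
The first of these statements is (i).

If $n$ is even, then $S^{n+3}=0$, so $H^{n+2}(X^*)$ surjects onto $H^{n+2}(Q)$. By \eqref{eq:Q}, every class in $H^{n+2}(K)$ is then the sum of a class from $H^{n+2}(X^*)$ and a class from $H^{n+2}(\widetilde S)$. The latter group is a quotient of $S^{n+2}$, so its classes also come from $H^{n+2}(X^*)$.
\end{proof}

\section{Stabilization of cohomology of $X^*$}\label{sec:stable}

It remains to construct $n$-systems. We first do this when the rank is large compared to $n$.

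\begin{lm}\label{lm:exist}
If $n$ is even and $0\le n\le r-2$, then $X^*$ has an $n$-system all of whose classes $\eta_\alpha$ and $a_{v,m}$ have degree at most $n$.
\end{lm}
\begin{proof}
For $n=0$ take the empty system. Suppose that we have such an $n$-system and that $n+2\le r-2$. We extend it to an $(n+2)$-system.

Let $x$ be one of the generators $x_{v,m}$ of $\Lambda$ of degree $n+1$, and consider the image of $\varphi(x)$ in $H^0(X^*,\calH^{n+1}(\calC))$. Its differentials in \eqref{eq:hyper} land in positions with $p+q=n+2$ and $q\le n$, and these terms vanish by Lemma \ref{lm:cone}. So the section comes from a class in $H^{n+1}(C)$. This class is represented by a pair $(\kappa,z)$, where $\kappa\in K^{n+2}$ is closed and its image in $\Omega(X)$ is $\dd z$. By Proposition \ref{prop:compare}(ii), after adding a coboundary we may assume that $\kappa\in\Omega^{n+2}(X^*)$. The pair then defines a class $\eta\in H^{n+2}(X^*,X)$.

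The sections $\sigma(\eta)$ and $\varphi(x)$ have the same image in $\calH^{n+1}(\calC)$. By \eqref{eq:sheaves}, their difference is a section of the image sheaf of $\varphi:\Lambda_0^{n+1}\to\calR^{n+1}$. The kernel of this map vanishes on the strata of rank greater than $n+1$, by Theorem \ref{thm:stalks}. As $r-(n+1)>1$, the kernel has no $H^1$, by Lemma \ref{lm:vanish}. Since $X^*$ is connected, we conclude that $\sigma(\eta)=\varphi(x+x')$ for some $x'\in\Lambda_0^{n+1}$. The element $x'$ is decomposable, because the generators of $\Lambda_0$ have degree less than $n$.

Add one such $\eta$ for each $x$. We obtain a new $n$-system, whose symbols span the indecomposables of $\Lambda$ in degrees at most $n+2$. Let $K$ now denote its Koszul complex. In the composition
$$
H^{n+2}(X^*)\to H^{n+2}(K)\to H^{n+2}(X),
$$
the first map is surjective by Proposition \ref{prop:compare}(ii). The second is surjective by Lemma \ref{lm:cone}, applied with $n+2$ in place of $n$. So the Chern characters of degree $n+2$ lift to $X^*$, and adding such lifts gives an $(n+2)$-system.
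\end{proof}

\begin{prop}\label{prop:exist}
Let $f:X^*\to X'^*$ be as in Theorem \ref{thm:maps}, with $\Gamma$ and $\Gamma'$ small, or let $f$ be the automorphism of $X^*$ induced by an element $\gamma\in G(\QQ)$ that normalizes $\Gamma$. Then $f^*$ takes $n$-systems to $n$-systems with the same symbols. Moreover, $X^*$ has an $n$-system for every $n$.
\end{prop}
\begin{proof}
In the first case $f$ is induced by a continuous map $D^*\to D'^*$ that sends $D_I$ into $D'_I$, see \cite{Sat,KK}. On stalks, the map $f^{-1}R^qj'_*\RR\to R^qj_*\RR$ is restriction along $\Gamma_I\subset\Gamma'_I$. This inclusion is compatible with the actions on $I$, so the section $\varphi(x)$ on $X'^*$ pulls back to the section $\varphi(x)$ on $X^*$. The map $\sigma$ commutes with pullback, and the Hodge bundles on $X'$ pull back to those on $X$ up to trivial summands. The second case is the same, using the isomorphisms $\gamma:I\to\gamma I$.

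For the last claim, let $L$ and $N$ be as in the definition of a small group. Choose $V''$ of Witt index at least $n+2$ and a lattice $L''\subset V''$. Let $\Gamma'$ be the group of isometries of $V'$ that preserve $L\oplus L''$ and are trivial modulo $N$. It is small and contains $\Gamma$. By Lemma \ref{lm:exist}, $X'^*$ has an $n$-system, and we pull it back.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Gamma_0\subset\Gamma$ be a small normal subgroup of finite index, with compactified quotient $X_0^*$. Choose an $(r-2)$-system on $X_0^*$. By Proposition \ref{prop:exist}, its average over $\Gamma/\Gamma_0$ is again an $(r-2)$-system. By Proposition \ref{prop:compare}(i), its classes freely generate $H^\pu(X_0^*)$ in degrees less than $r$. They are invariant, so in these degrees
$$
H^k(X^*)=H^k(X_0^*)^{\Gamma/\Gamma_0}=H^k(X_0^*).
$$
In this range there is one class $y_\alpha$ of degree $2m$ for each generator $x_{v,m}$ of $\Lambda$. It vanishes on $X$, because it comes from a relative class. This proves the theorem with real coefficients.

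The classes $\ch_m(\EE_v)$ are rational and any lifts of them are allowed, so we can take the $a_{v,m}$ rational. Let $\fn$ be the kernel of $H^\pu(X^*)\to H^\pu(X)$. It is defined over $\QQ$, and by Proposition \ref{prop:open} it is the ideal generated by the $y_\alpha$ in degrees less than $r$. Any homogeneous rational classes in $\fn$ that give a basis of $\fn/H^{>0}(X^*)\,\fn$ in these degrees can then replace the $y_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:maps}]
Choose a small normal subgroup $\Gamma'_0\subset\Gamma'$ of finite index. Then $\Gamma\cap\Gamma'_0$ is small and normal in $\Gamma$. By the preceding proof, passing to these subgroups does not change either cohomology group, so we may assume that $\Gamma$ and $\Gamma'$ are small. An $(r-2)$-system on $X'^*$ pulls back to one on $X^*$. By Proposition \ref{prop:compare}(i), each of them freely generates the cohomology in degrees less than $r$.
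\end{proof}

\section{Hodge types of the generators}\label{sec:hodge}

By Saito's theory \cite{Sai}, the stalks of $R^qj_*\QQ$ carry mixed Hodge structures. The map $\sigma$, followed by evaluation at a point, is a morphism of mixed Hodge structures, since it is obtained by restricting the cone of $\QQ\to Rj_*\QQ$ to that point.

Burgos and Wildeshaus \cite{BuW} computed these stalks. In the notation of the proof of Theorem \ref{thm:stalks}, the Hodge structure on the part $H^c(\Gamma_\ell,H^b(\fu))$ of $H^{b+c}(\Gamma_I)$ is induced by that of the coefficients $H^b(\fu)$. We need only the case $b=0$: the image of $H^q(\Gamma_\ell)$ in the stalk is of type $(0,0)$.

\begin{proof}[Proof of Theorem \ref{thm:hodge}]
By Theorem \ref{thm:maps} we may assume that $\Gamma$ is small. Let $0<k<r$ be even. Since $H^{k-1}(X)=0$, the group $H^k(X^*,X)$ is the degree $k$ part $\fn^k$ of the ideal $\fn$. Evaluating $\sigma$ at a point of a stratum $X_I$ of rank $r$ gives a morphism of mixed Hodge structures
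$$
\sigma_I:\fn^k\to H^{k-1}(\Gamma_I).
$$
It vanishes on $H^{>0}(X^*)\,\fn$, because classes of positive degree vanish on a contractible neighbourhood of the point. It sends the generators $y_\alpha$ of degree $k$ to the classes $\varphi_I(x_\alpha)$. These come from $\Gamma_\ell$, and they are linearly independent by Theorem \ref{thm:stalks}.

Hence $\fn/H^{>0}(X^*)\,\fn$ is of type $(0,0)$ in degrees less than $r$. By strictness, $W_0\fn$ surjects onto it. So the rational generators $y_{v,m}$ can be chosen in $W_0$.

Let $I^{p,q}$ denote Deligne's bigrading of complex cohomology. It is functorial and compatible with cup products. There are no negative weights, so $y_{v,m}\in I^{0,0}$. The bundle $\EE_v$ is algebraic, so $\ch_m(\EE_v)$ lies in $I^{m,m}$, and therefore has a complex lift to $X^*$ in $I^{m,m}$. These lifts and the $y_{v,m}$ again freely generate $H^\pu(X^*,\CC)$ in degrees less than $r$. Counting the monomials in them gives the formula.
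\end{proof}

\section{Further computations: the first unstable degree}\label{sec:sharp}

The unstable stalks on the strata of small rank do contribute in the first degree that our estimates allow. For Siegel modular varieties, one such contribution comes from cusp forms of weight $2$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $g\ge2$, let $N\ge7$ be prime, and put $X=\calA_g(N)$. Choose a $(g-2)$-system, and keep the notation of the proof of Proposition \ref{prop:compare}. By \eqref{eq:triangle} and \eqref{eq:Q}, the group $H^{g-1}(C)$ injects into $H^g(Q)$. Thus
$$
\dim H^g(X^*)\ge\dim H^{g-1}(C)-\dim S^{g+1},
$$
and $\dim S^{g+1}$ is bounded independently of $N$.

For $\Delta=\QQ$ we have $\Lambda^1=\Lambda^2=0$. So \eqref{eq:sheaves} gives $\calH^q(\calC)=0$ for $q\le0$ and $\calH^1(\calC)=\calR^1$. In \eqref{eq:hyper}, no non-zero differential can therefore leave the position $(g-2,1)$. None can arrive there either, by Lemma \ref{lm:cone}. Hence
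$$
\dim H^{g-1}(C)\ge\dim H^{g-2}(X^*,\calR^1).
$$

Fix an isotropic plane $I$. Then $X_I\cong\calA_{g-2}(N)$, and $\Gamma_\ell$ is the principal congruence subgroup of level $N$ in $\SL_2(\ZZ)$. Let $H^1_{\mathrm{par}}\subset H^1(\Gamma_\ell)\subset H^1(\Gamma_I)$ be the space of homomorphisms $\Gamma_\ell\to\RR$ that vanish on all unipotent elements. Its dimension is twice the genus of the modular curve of level $N$, namely $(N+2)(N-3)(N-5)/12$.

The full stabilizer of $I$ in $\Gamma$ has image $\Gamma_\ell$ in $\GL(I)$, so it acts trivially on $H^1_{\mathrm{par}}$. For a line $I'\subset I$, the group $\Gamma_{I'}$ acts unipotently on $I$, so $H^1_{\mathrm{par}}$ restricts to zero on $\Gamma_{I'}$. It follows that $\calR^1$ has a subsheaf $\calP$ which is constant with stalk $H^1_{\mathrm{par}}$ on $X_I$ and zero elsewhere. By Theorem \ref{thm:stalks}, the quotient $\calR^1/\calP$ vanishes on the strata of rank greater than $2$. Lemma \ref{lm:vanish} gives $H^{g-3}(X^*,\calR^1/\calP)=0$, so that
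$$
H^{g-2}_c(X_I)\otimes H^1_{\mathrm{par}}=H^{g-2}(X^*,\calP)\hookrightarrow H^{g-2}(X^*,\calR^1).
$$

It remains to see that $H^{g-2}_c(X_I)\ne0$. For $g=2$ the stratum is a point. For $g>2$, Poincar\'e duality and Borel--Serre duality \cite[\S11.4]{BS} identify the dual of this group with the coinvariants of the level $N$ subgroup of $\Sp_{2g-4}(\ZZ)$ on the Steinberg module of $\Sp_{2g-4}(\QQ)$. Reduction modulo $N$ maps these coinvariants to the Steinberg module of $\Sp_{2g-4}(\mathbb F_N)$. It sends the class of the standard apartment to the class of an apartment, which is non-zero.
\end{proof}

The proof exhibits only part of the cohomology in degree $r$, which leaves the following problem.

\begin{qu}
What is the direct limit of $H^r(X^*,\CC)$ over all levels, as a module for the Hecke operators?
\end{qu}

\end{document}
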